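\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Br}{\mathrm{Br}}

\title{\bf CP Mixing of Extra Higgs States in Tau Decays:\\
Sharp Limits and an EDM-Independent Signal at the HL-LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A new Higgs boson with both scalar and pseudoscalar couplings to tau leptons would reveal CP violation in the scalar sector. We study this signal analytically in the Two-Higgs Doublet Model of type I. A tree-level sum rule, exact in the masses and in $\tan\beta$, ties the CP-mixing angle of the tau coupling to the gauge couplings. For heavy states it gives an asymptotically sharp lower bound on the bosonic width. This limits the $\tau\bar\tau$ rate at the benchmark of Antusch et al.\ to $0.43$~fb, about 700 times less than was assumed. We then show that every mixing angle occurs near the inert limit, without mass degeneracy or cancellations. There the electron electric dipole moment falls as $\cot^2\beta$, while the $\tau\bar\tau$ rate from electroweak pair production stays constant. It exceeds 45~fb at an explicit point with maximal mixing. Finally, we apply a CP-odd test whose validity needs only a mirror-symmetric background. For the event yields that previously gave a 90\% CL exclusion of CP conservation, with the background known to 0.5\%, it gives an expected $3.0\sigma$.
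\end{abstract}

\tableofcontents

\section{Introduction}

The CP properties of the 125~GeV Higgs boson are now measured directly, in particular through the spin correlations in its decays to tau leptons \cite{CMS}. Such measurements matter because the Standard Model (SM) contains too little CP violation to account for the baryon asymmetry of the Universe. The observed state is close to CP-even, but a larger scalar sector could contain other states that are strongly mixed.

The simplest example is the Two-Higgs Doublet Model (THDM) with a softly broken $Z_2$ symmetry \cite{Branco,C2HDM}. Its CP phase is restricted by the electric dipole moment (EDM) of the electron, $|d_e|<4.1\times10^{-30}\,e\,$cm \cite{JILA}, and by the SM-like couplings of the observed boson, since exact alignment implies CP conservation in this model \cite{GHOO,Bahl}.

Antusch, Fischer, Hammad and Scherb \cite{AFHS} proposed to establish CP mixing of an extra state $H_2$ in the type I model through $gg\to H_2\to\tau\bar\tau$ at the high-luminosity LHC (HL-LHC). For one benchmark point they projected an exclusion of CP conservation at 90\% CL, provided that the background is known to 0.5\%. Recent scans have mapped the allowed CP violation for both mass orderings \cite{Lee,KPS}. The latest one \cite{KPS}, for light extra states and $\tan\beta\le50$, again favours gluon fusion followed by the decay to taus. It finds that the EDM limit is met through cancellations, and that CP mixing persists near alignment when the two extra neutral states are nearly degenerate.

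In this paper we treat the problem analytically and obtain three results. First, we derive an exact sum rule which shows that CP mixing forces a heavy state to decay to bosons. The resulting bound rules out the signal rate used in ref.~\cite{AFHS}. Second, we construct a region with maximal CP mixing that needs neither degeneracy nor cancellations. In it the EDM can be made arbitrarily small at a fixed $\tau\bar\tau$ rate, so that a stronger EDM limit does not remove the signal. Third, we raise the sensitivity of ref.~\cite{AFHS} at equal event yields to $3.0\sigma$ and remove its dependence on the background normalisation. No simulation is performed. For the new region we obtain a lower bound on the rate and the selection efficiency needed for $5\sigma$, but not a detector-level significance.

Section~2 introduces the model, the sum rule and the observable. Section~3 derives the constraints and the new parameter region, section~4 gives rates and significances, and section~5 concludes. Appendix~A contains the expansion around the inert limit, and Appendix~B shows that the width bound is sharp.

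\section{The Complex Two-Higgs Doublet Model}

\subsection{The scalar potential}

We write the potential of the two doublets as
\begin{align}
V={}&m_{11}^2\,\phi_1^\dagger\phi_1+m_{22}^2\,\phi_2^\dagger\phi_2-\big[m_{12}^2\,\phi_1^\dagger\phi_2+{\rm h.c.}\big]
+\tfrac12\lambda_1(\phi_1^\dagger\phi_1)^2+\tfrac12\lambda_2(\phi_2^\dagger\phi_2)^2\nonumber\\
&+\lambda_3(\phi_1^\dagger\phi_1)(\phi_2^\dagger\phi_2)+\lambda_4|\phi_1^\dagger\phi_2|^2
+\tfrac12\big[\lambda_5(\phi_1^\dagger\phi_2)^2+{\rm h.c.}\big]\,.
\label{eq:V}
\end{align}
Only $m_{12}^2$ breaks the symmetry $\phi_1\to-\phi_1$. The neutral components are $(v_j+\rho_j+i\chi_j)/\sqrt2$, with $v_1=v\cos\beta$, $v_2=v\sin\beta$ and $v=246.2$~GeV. We abbreviate $t\equiv\cot\beta$ and use the fields
\begin{equation}
h_v=\rho_1\cos\beta+\rho_2\sin\beta\,,\quad
h_\perp=-\rho_1\sin\beta+\rho_2\cos\beta\,,\quad
h_a=-\chi_1\sin\beta+\chi_2\cos\beta\,.
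\end{equation}

\subsection{The mass matrix}

The only part of $V$ that is odd under $\chi_j\to-\chi_j$ is
\begin{equation}
2\,\im(\phi_1^\dagger\phi_2)\,\big[\im m_{12}^2-\im\lambda_5\,\re(\phi_1^\dagger\phi_2)\big]\,.
\end{equation}
The tadpole equation for $h_a$ makes the bracket vanish in the vacuum. At quadratic order there remains
\begin{equation}
-\tfrac12v^2\,\im\lambda_5\,(h_v\sin2\beta+h_\perp\cos2\beta)\,h_a\,.
\end{equation}
The squared mass matrix therefore obeys the known relation \cite{KO,C2HDM}
\begin{equation}
M^2_{va}\cos2\beta=M^2_{\perp a}\sin2\beta\,.
\label{eq:relation}
\end{equation}
The mass eigenstates are
\begin{equation}
H_i=\kappa_i\,h_v+x_i\,h_\perp+y_i\,h_a\,,\qquad i=1,2,3\,,
\end{equation}
with masses $m_i$. The rows $(\kappa_i,x_i,y_i)$ form an orthogonal matrix, whose determinant we choose to be $+1$. We call the 125~GeV boson $H_1$, the extra state whose tau decays are studied $H_2$, and the remaining state $H_3$. No mass ordering is implied, but we take $m_3\ne m_1$. The coupling of $H_i$ to $WW$ and $ZZ$ is $\kappa_i$ times its SM value, and the $ZH_iH_j$ coupling is proportional to $\epsilon_{ijk}\kappa_k$ \cite{C2HDM}.

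\subsection{The Yukawa sector}

In type I all fermions couple to $\phi_2$. For the tau lepton this gives
\begin{equation}
\mathcal L=-\frac{m_\tau}{v}\sum_iH_i\,\bar\tau\,(\re c_i+i\gamma_5\,\im c_i)\,\tau\,,\qquad
c_i=\kappa_i+t\,(x_i+iy_i)\,.
\label{eq:yukawa}
\end{equation}
The same factors apply to all quarks, with the sign of $\im c_i$ reversed for up-type quarks. We write $c\equiv c_2=|c|\,e^{i\theta}$, so that $\theta$ is the CP-mixing angle $\theta_{\tau\tau}$ of ref.~\cite{AFHS}. Since $|y_2|\le1$,
\begin{equation}
|c\,\sin\theta|\le\cot\beta\,.
\label{eq:cbound}
\end{equation}

\subsection{CP violation}
\label{sec:sumrule}

We now turn eq.~\eqref{eq:relation} into a relation between $\theta$ and the gauge couplings. Define
\begin{equation}
n_i=-\kappa_i\cos2\beta+x_i\sin2\beta=2\sin^2\!\beta\;\re c_i-\kappa_i\,,\qquad
\delta=\frac{m_3^2-m_2^2}{m_3^2-m_1^2}\,.
\end{equation}
Each $n_i$ is a scalar product of two unit vectors, so $|n_i|\le1$. Eq.~\eqref{eq:relation} states that $\sum_im_i^2n_iy_i=0$, and orthogonality gives $\sum_in_iy_i=0$. Eliminating $n_3y_3$, we find
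\begin{equation}
n_1y_1=-\delta\,n_2y_2\,.
\label{eq:n1y1}
\end{equation}
The mixing matrix also satisfies $x_1x_2+y_1y_2=-\kappa_1\kappa_2$ and $x_1y_2-y_1x_2=\kappa_3$. We multiply the first identity by $y_2$ and subtract $x_2$ times the second, which gives
\begin{equation}
(1-\kappa_2^2)\,y_1=-\kappa_1\kappa_2\,y_2-\kappa_3\,x_2\,.
\label{eq:y1}
\end{equation}
Now multiply eq.~\eqref{eq:n1y1} by $t(1-\kappa_2^2)/|c|^2$, insert eq.~\eqref{eq:y1}, and use $ty_2=\im c$ and $tx_2=\re c-\kappa_2$. With
\begin{equation}
k_i=\kappa_i/|c|\,,\qquad \eta=(1-\kappa_2^2)\sin^2\!\beta\,,
\end{equation}
the result is the sum rule
\begin{equation}
\boxed{\;\eta\,\delta\,\sin2\theta=\big[\delta(1-\kappa_2^2)+n_1\kappa_1\big]\,k_2\sin\theta+n_1k_3\,(\cos\theta-k_2)\;}
\label{eq:sumrule}
\end{equation}
It is exact at tree level for all masses, mixing angles and values of $\tan\beta$.

The sum rule shows how CP mixing can coexist with alignment, $\kappa_{2,3}\to0$. If $|c|$ is held fixed, the right-hand side vanishes, and $\sin2\theta\neq0$ requires $\delta\to0$. This is the degenerate case seen in the scans \cite{Bahl,KPS}. Otherwise $|c|$ must go to zero together with the $\kappa_{2,3}$. We realise this second possibility in sec.~\ref{sec:inert}.

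\subsection{Discovering CP violation via $H_2\to\tau\bar\tau$}

Let $\phi^*\in(-\pi,\pi]$ be the signed angle between the two tau decay planes. Its distribution is \cite{BB,BBK}
\begin{equation}
\frac1\Gamma\frac{d\Gamma}{d\phi^*}=\frac1{2\pi}\Big[1-\mathcal D\,\frac{\pi^2}{16}\cos(\phi^*-2\theta)\Big]\,.
\label{eq:dist}
\end{equation}
Here $\mathcal D=1$ for perfectly reconstructed decays $\tau\to\pi\nu$, and $\mathcal D\le1$ accounts for other decay modes and for the resolution. Since $H_2$ has spin zero, the distribution does not depend on how it was produced.

The analysis of ref.~\cite{AFHS} identifies $\phi^*$ with $-\phi^*$ and so keeps only the term $\cos2\theta\cos\phi^*$. An unresolved scalar and pseudoscalar, with rates in the ratio $\cos^2\theta:\sin^2\theta$, produce exactly this term while conserving CP. The CP-odd term $\sin2\theta\sin\phi^*$ cannot be imitated in this way, and we use it in sec.~\ref{sec:test}.

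\section{Constraints}

\subsection{Bosonic decays}
\label{sec:bosonic}

Suppose that $m_2>m_1+m_Z$. The tree-level widths are \cite{Djouadi,CDZ}
\begin{equation}
\Gamma_{WW}+\Gamma_{ZZ}=\kappa_2^2F_V\,,\qquad \Gamma_{ZH_1}=\kappa_3^2F_Z\,,\qquad \Gamma_{\tau\tau}=|c|^2F_\tau\,,
\end{equation}
with $F_\tau=m_2m_\tau^2/(8\pi v^2)$ and
\begin{align}
F_V&=\frac{m_2^3}{16\pi v^2}\Big[g\Big(\frac{m_W^2}{m_2^2}\Big)+\frac12\,g\Big(\frac{m_Z^2}{m_2^2}\Big)\Big]\,,\qquad
g(r)=\sqrt{1-4r}\,(1-4r+12r^2)\,,\\
F_Z&=\frac{m_2^3}{16\pi v^2}\Big[1-\frac{(m_1+m_Z)^2}{m_2^2}\Big]^{3/2}\Big[1-\frac{(m_1-m_Z)^2}{m_2^2}\Big]^{3/2}\,.
\end{align}
The bosonic width in units of the squared Yukawa factor is
\begin{equation}
X\equiv\frac{\Gamma_{WW}+\Gamma_{ZZ}+\Gamma_{ZH_1}}{|c|^2}=F_Vk_2^2+F_Zk_3^2\,.
\end{equation}
We claim that every point of the model satisfies
\begin{equation}
X\ge\frac{\eta^2\delta^2\sin^22\theta}{K}\,,\qquad
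K=\frac{\cos^2\theta}{F_Z}+\frac{(1+3|\delta|)^2\sin^2\theta}{F_V}\,.
\label{eq:Xbound}
\end{equation}
To prove this, put $q=\eta|\delta\sin2\theta|$ and assume that $X<q^2/K$. Then $k_3^2\le X/F_Z<q^2/\cos^2\theta$, and hence $|k_3|<2|\delta\sin\theta|$. Using $|n_1|,|\kappa_1|\le1$ in the sum rule and then the Cauchy--Schwarz inequality, we obtain
\begin{align}
q&\le(1+|\delta|)\,|k_2\sin\theta|+|k_3\cos\theta|+|k_2k_3|\nonumber\\
&\le(1+3|\delta|)\,|k_2\sin\theta|+|k_3\cos\theta|\le\sqrt{KX}<q\,.
\end{align}
This contradiction establishes eq.~\eqref{eq:Xbound}. Appendix~B shows that the bound becomes an equality for large $\tan\beta$ and small $\delta$.

Other decay channels only add to the total width, so
\begin{equation}
\Br(H_2\to\tau\bar\tau)\,\sin^22\theta\le\frac{F_\tau K}{\eta^2\delta^2}\,.
\label{eq:Brbound}
\end{equation}
Near alignment at large $\tan\beta$ one has $\eta\simeq1$, so moving closer to alignment does not relax this bound. The tau channel therefore favours states below the $ZH_1$ threshold, unless $H_2$ and $H_3$ are close in mass.

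\subsection{Theory considerations and the nearly inert region}
\label{sec:inert}

For $m_{12}^2=0$ and $v_1=0$ the model is the CP-conserving inert doublet model \cite{DM,BHR}. A weakly broken version with real parameters was studied in ref.~\cite{Stealth}. We perturb the inert model by a small \emph{complex} $m_{12}^2$. This is technically natural, because the $Z_2$ symmetry is restored when $m_{12}^2$ vanishes.

Choose masses $m_2<m_3$, both different from $m_1$, a charged Higgs mass $m_\pm\ge m_2$, and a real number $\Lambda\ne m_2^2$. With $\Delta=m_3^2-m_2^2$, set
\begin{gather}
\lambda_2=\frac{m_1^2}{v^2}\,,\quad \lambda_5=-\frac{\Delta}{v^2}\,,\quad
\lambda_4+\lambda_5=\frac{2(m_2^2-m_\pm^2)}{v^2}\,,\quad
\lambda_3+\lambda_4+\lambda_5=\frac{\Lambda}{v^2}\,,\quad
\lambda_1>\frac{\Lambda^2}{v^2m_1^2}\,,\nonumber\\
m_{11}^2=m_2^2-\tfrac12\Lambda\,,\qquad m_{22}^2=-\tfrac12m_1^2\,,\qquad m_{12}^2=a\,m_2^2+i\,b\,m_3^2\,,
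\label{eq:family}
\end{gather}
where $a$ and $b$ are small real numbers. In this parametrisation $\lambda_5$ is real and the vacuum value of $\phi_1$ is complex. A rephasing of $\phi_1$ restores the convention of sec.~2.

Appendix~A proves that the potential is bounded from below, and that for small $a,b$ its global minimum is neutral and has the chosen masses up to $\mathcal O(t^2)$. To leading order, $t^2=a^2+b^2$ and
\begin{equation}
c=a\,\frac{\Lambda-m_2^2}{m_2^2-m_1^2}+i\,b\,,\qquad
\kappa_2=a\,\frac{\Lambda-m_1^2}{m_2^2-m_1^2}\,,\qquad
\kappa_3=b\,\frac{\Lambda+2\Delta-m_1^2}{m_3^2-m_1^2}\,.
\label{eq:couplings}
\end{equation}
Both parts of $c$ are of first order in $m_{12}^2$. Their ratio thus has a finite limit,
\begin{equation}
\tan\theta=\frac{m_2^2}{m_3^2}\;\frac{m_2^2-m_1^2}{\Lambda-m_2^2}\;\tan\big(\arg m_{12}^2\big)\qquad(\tan\beta\to\infty)\,.
\label{eq:theta}
\end{equation}
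Every value of $\theta$ is obtained by a choice of the phase of $m_{12}^2$, however large $\tan\beta$ and the mass splitting are. The quartic couplings do not depend on $\tan\beta$, so the limit causes no problem with perturbativity or unitarity.

\subsection{Electric Dipole Moments}

The complete two-loop electron EDM is given in eq.~(43) of ref.~\cite{AGHP}. For type I, each of its terms has the form
\begin{equation}
\im c_k\;\times\;\big\{\kappa_k\,,\ \re c_k\ \text{ or }\ \lambda_{kH^+H^-}\big\}\;\times\;\text{a loop function of the masses}\,,
\end{equation}
where $\lambda_{kH^+H^-}$ is the trilinear coupling of $H_k$ to the charged Higgs bosons. For $k=1$ we have $\im c_1=ty_1=\mathcal O(t^2)$. For $k=2,3$ both coupling factors violate $Z_2$ and are $\mathcal O(t)$. In the normalisation of ref.~\cite{AGHP} it follows that
\begin{equation}
d_e=6.5\times10^{-28}\,e\,{\rm cm}\times\hat\delta\,\cot^2\!\beta\,,
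\label{eq:edm}
\end{equation}
where $\hat\delta$ has a finite limit for $\tan\beta\to\infty$.

This scaling holds at every loop order. The scalar contribution to $d_e$ vanishes at $m_{12}^2=0$, and it is even in $m_{12}^2$ because the electron and the photon are $Z_2$-even. The suppression of type I EDMs at large $\tan\beta$ is well known \cite{Inoue,AGHP}. What is new here is that it occurs, term by term, while $\theta$ and the signal rate of sec.~\ref{sec:rate} stay fixed.

\subsection{A benchmark point, Higgs data and $B$ physics}
\label{sec:benchmark}

We take $m_2=70$~GeV and
\begin{equation}
\lambda_1=0.5\,,\quad\lambda_2=0.258\,,\quad\lambda_3=-\lambda_4=-\lambda_5=0.3\,,\quad
m_{12}^2=(2.06+20.9\,i)\times10^3\,{\rm GeV}^2\cot\beta\,.
\label{eq:benchmark}
\end{equation}
Eqs.~\eqref{eq:family} and \eqref{eq:couplings} then give
\begin{equation}
m_3=m_\pm=151.9~{\rm GeV}\,,\qquad\theta=\pi/4\,,\qquad|c|=1.28\cot\beta\,,\qquad k_2=1.04\,.
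\end{equation}
The condition on $\lambda_1$ reads $\lambda_1>0.35$ and is satisfied. For definiteness one may think of $\tan\beta=10^3$. The constraints are then as follows.

\begin{itemize}
\item The oblique parameters take their inert-model values \cite{BHR}. These are $T=0$, because $m_3=m_\pm$, and $|S|\le\ln(m_3^2/m_2^2)/(12\pi)<0.05$.
\item The tree-level couplings of $H_1$ to SM particles differ from the SM by $\mathcal O(t^2)$, and $H_1\to H_2H_2$ is closed. The charged Higgs loop adds $0.37\,\lambda_3v^2/(2m_\pm^2)=0.14$ to the SM diphoton amplitude of $-6.5$ \cite{Djouadi}, which lowers the diphoton rate by about 4\%.
\item The contributions to $B$ physics and all single-production rates of the extra states are $\mathcal O(t^2)$. Pair production was closed at LEP, since $m_2+m_3>209$~GeV.
\item The EDM is $6.5\times10^{-34}\,\hat\delta\;e\,$cm, which meets the present limit for any $|\hat\delta|<6\times10^3$. We have not evaluated $\hat\delta$. For orientation, the EDM quoted for the point of ref.~\cite{AFHS} corresponds to $|\hat\delta|\simeq11$.
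\item The decay $H_2\to b\bar b$ alone has a width of about $1.5\,|c|^2$~MeV. The proper decay length is therefore below $0.1~\mu$m, and it stays below $1~\mu$m up to $\tan\beta=3\times10^3$. Impact parameter methods remain applicable.
\end{itemize}

The masses $m_2$ and $m_\pm$ match those of the CP-conserving point BP4 of ref.~\cite{SW}, which passed the direct searches considered there. We have not repeated such a recast for our point, at which $H_3$ decays differently.

\section{Analysis}

\subsection{Heavy scalar production rates}

We first apply eq.~\eqref{eq:Brbound} to the benchmark of ref.~\cite{AFHS}. We need only its values $m_2=250$~GeV, $m_3=300$~GeV, $\tan\beta=31$ and $\theta=0.68$. They give
\begin{equation}
F_V=4.00~{\rm GeV},\quad F_Z=0.632~{\rm GeV},\quad F_\tau=0.518~{\rm MeV},\quad\delta=0.370,\quad K=1.40~{\rm GeV}^{-1},
\end{equation}
and eq.~\eqref{eq:cbound} gives $|c|^2\le2.64\times10^{-3}$. If $\kappa_2^2\le0.01$, then $\eta>0.988$ and eq.~\eqref{eq:Xbound} yields $X>0.091$~GeV. If $\kappa_2^2>0.01$, then $X\ge F_V\kappa_2^2/|c|^2>15$~GeV. In both cases
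\begin{equation}
\Br(H_2\to\tau\bar\tau)<0.57\%\,.
\end{equation}

The gluon fusion cross section is $|c|^2(\sigma_H\cos^2\theta+\sigma_A\sin^2\theta)$, where $\sigma_H$ and $\sigma_A$ refer to a scalar and a pseudoscalar with Yukawa couplings of SM strength. At 14~TeV we use the generously rounded values $\sigma_H<16$~pb and $\sigma_A<48$~pb \cite{YR4,Djouadi}. The leading-order ratio $\sigma_A/\sigma_H$ is 2.6. We find
\begin{equation}
\sigma(gg\to H_2)\,\Br(H_2\to\tau\bar\tau)<0.43~{\rm fb}\,.
\label{eq:ceiling}
\end{equation}
With 3~ab$^{-1}$ this amounts to fewer than 1300 tau pairs before any cuts, of which at most about 15 decay to $\pi^+\pi^-\nu\bar\nu$. Ref.~\cite{AFHS} quotes a cross section of 0.3~pb and uses 2043 selected signal events. These numbers cannot arise at that point, whatever the remaining parameters are.

The rates of 0.1--1~pb reported in ref.~\cite{KPS} are not in conflict with eq.~\eqref{eq:Brbound}, since they concern states below the $ZH_1$ threshold.

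\subsection{Signal rate for the new benchmark point at the HL-LHC}
\label{sec:rate}

In the nearly inert region gluon fusion vanishes as $t^2$, like the EDM. The electroweak processes
\begin{equation}
pp\to H^\pm H_2\,,\quad H^+H^-\,,\quad H_2H_3\,,\quad H^\pm H_3
\end{equation}
are instead fixed by gauge couplings, up to corrections of $\mathcal O(t^2)$. They have been studied as discovery modes of the CP-conserving model \cite{Enberg,Arhrib,SW}. Pair production with tau spin analysis was proposed for lepton colliders, in a different version of the THDM, in ref.~\cite{KKY}.

At our benchmark the decays $H^\pm\to W^\pm H_2$ and $H_3\to Z^*H_2$ conserve $Z_2$, while the other tree-level widths of these states are $\mathcal O(t^2)$. Every event therefore contains two $H_2$ bosons. No tau pairs come directly from $H_3$, so the asymmetry is not diluted by a second resonance.

All partial widths of $H_2$ scale as $t^2$, and its branching ratios are thus independent of $\tan\beta$. In units of $\Gamma_{\tau\tau}$, the standard formulae \cite{Djouadi} give about 10.3 for $b\bar b$, 0.5 for $c\bar c$, at most 1.2 for $gg$ and less than 0.1 for the rest. Hence $\Br(H_2\to\tau\bar\tau)>7\%$.

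For the production rates we use table~4 of ref.~\cite{SW}. For a pseudoscalar $A$ of 70~GeV and $m_\pm=152.4$~GeV, at 13~TeV and with a QCD factor of 1.35, it lists
\begin{align}
\sigma(H^\pm A)\;B_\pm\,B_b^2\,B_W&=72.73~{\rm fb}\,,\\
\sigma(H^+H^-)\;B_\pm^2\,B_b^2\,B_W(2-B_W)&=25.00~{\rm fb}\,.
\end{align}
The branching ratios are $B_\pm\le1$ for $H^\pm\to W^\pm A$, $B_b\le0.9$ for $A\to b\bar b$, and $B_W\le1/3$ for $W\to\ell\nu$. It follows that $\sigma(H^\pm A)>269$~fb and $\sigma(H^+H^-)>55$~fb. The $W^\pm H^\mp H_2$ coupling has the same modulus as that of $A$ up to $\mathcal O(t^2)$. Our slightly smaller $m_\pm$ and the higher energy of the HL-LHC only increase the rates. Even without the two channels that involve $H_3$, the inclusive rate is
\begin{equation}
\sigma(pp\to H_2+{\rm anything},\ H_2\to\tau\bar\tau)>2\times0.07\times324~{\rm fb}>45~{\rm fb}\,,
\label{eq:floor}
\end{equation}
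independently of $\tan\beta$. This is more than a hundred times the upper limit in eq.~\eqref{eq:ceiling}. It corresponds to at least $1.35\times10^5$ maximally CP-mixed tau pairs in 3~ab$^{-1}$. Each comes with a $W$ boson, and about 80\% also come with a $b\bar b$ pair of mass $m_2$.

\subsection{Asymmetry analysis for establishing CP violation}
\label{sec:test}

Our null hypothesis is that the distribution of the selected events is symmetric under $\phi^*\to-\phi^*$. It covers any incoherent sum of CP-conserving scalar and pseudoscalar resonances, together with any mirror-symmetric background. For $N$ independent events we form
\begin{equation}
\mathcal T=\frac{\sum_j\sin\phi_j^*}{\big(\sum_j\sin^2\phi_j^*\big)^{1/2}}\,.
\end{equation}
The signed angle is due to refs.~\cite{BB,BBK}, and the weighting is that of optimal observables \cite{AS}. We calibrate $\mathcal T$ by the classical sign-flip argument. Under the null hypothesis, and for given $N$ and $|\phi^*_j|$, the signs of the $\phi_j^*$ are independent and equally likely. The exact $p$-value is thus the fraction of the $2^N$ sign assignments for which $|\mathcal T|$ is at least as large as observed. For large $N$ the null distribution is standard normal. Neither the size of the background nor its shape in $|\phi^*|$ enters.

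To find the expected significance, consider $N_S$ signal events and $N_B$ background events. We take the background to be flat, as in the simulation of ref.~\cite{AFHS}. Eq.~\eqref{eq:dist} gives $\langle\sin\phi^*\rangle=-\mathcal D\,(\pi^2/32)\sin2\theta$ for the signal, while $\langle\sin^2\phi^*\rangle=1/2$ for both components. The expected value of $|\mathcal T|$ is, at leading order in large $N$,
\begin{equation}
\mathcal Z=\mathcal D\,\frac{\pi^2}{16\sqrt2}\,|\sin2\theta|\,\frac{N_S}{\sqrt{N_S+N_B}}\,.
\label{eq:Z}
\end{equation}

To compare the two methods on equal terms, we insert the inputs of ref.~\cite{AFHS}. These are $N_S=2043$, $N_B=82212$ and $\theta=0.68$, with $\mathcal D=1$ as found in its fits. Then
\begin{equation}
\mathcal Z=0.436\times0.978\times7.04=3.0\,,
\end{equation}
which is a two-sided exclusion at 99.7\% CL. The 90\% level is reached with 30\% of the luminosity. This result includes the Poisson fluctuations of the background, which are absent from the $\chi^2$ of ref.~\cite{AFHS}. It is a statement about the analysis of such a sample, whose size is excluded at the original point by eq.~\eqref{eq:ceiling}.

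No other function of $\phi^*$ does appreciably better. Let $f_+$ and $f_-$ be the even and odd parts of the expected event density. For any odd weight $w(\phi^*)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\mathcal Z_w^2=\frac{\big(\int wf_-\big)^2}{\int w^2f_+}\le\int\frac{f_-^2}{f_+}\,.
\end{equation}
For the above yields $f_+$ is constant to within 0.4\%, and $f_-\propto\sin\phi^*$. The weight $\sin\phi^*$ therefore attains this limit to within 0.2\% in $\mathcal Z$.

The remaining systematic effect is a violation of the mirror symmetry by the background or the detector. In this example it would shift $\mathcal T$ by $400\,\langle\sin\phi^*\rangle_{\rm bkg}$. It can be measured in the mass sidebands.

Finally, eq.~\eqref{eq:Z} shows that $5\sigma$ requires
\begin{equation}
\mathcal D^2\sin^22\theta\;\frac{N_S^2}{N_S+N_B}\ge132\,.
\end{equation}
At the new benchmark, eq.~\eqref{eq:floor} provides at least $1.77\times10^4$ pairs in which both taus decay to $\pi\nu$ or $\rho\nu$, with a branching ratio of 36.3\% per tau. Let $\epsilon$ be the selection efficiency for these pairs and $P=N_S/(N_S+N_B)$ the purity. An expected significance of $5\sigma$ follows if
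\begin{equation}
\epsilon\,P\,\mathcal D^2\ge0.75\%\,.
\end{equation}
Whether this can be reached against the $t\bar t$ and misidentified-tau backgrounds can only be decided by a detector simulation, and we leave that question open.

\section{Conclusions}

We have studied analytically when an extra Higgs state of the type I THDM can show CP mixing in its decays to tau leptons. The sum rule \eqref{eq:sumrule} connects the mixing angle with the gauge couplings for all masses and all $\tan\beta$. Above the $ZH_1$ threshold it forces bosonic decays unless the extra states are close in mass. For the benchmark of ref.~\cite{AFHS} it limits the gluon fusion signal to 0.43~fb.

A much larger signal exists for a light state near the inert limit. There the phase of the soft $Z_2$-breaking term sets the mixing angle, the square of its modulus sets the EDM, and the gauge couplings set the production rate. Maximal mixing is therefore compatible with an arbitrarily small scalar contribution to the EDM, without degeneracy or cancellations. For our benchmark the rate exceeds 45~fb, and the decays remain prompt at least up to $\tan\beta=3\times10^3$.

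The CP-odd part of the acoplanarity distribution gives a test that needs no knowledge of the background normalisation. At equal yields it raises the projection of ref.~\cite{AFHS} from 90\% CL to $3.0\sigma$. For the new region, a detector-level study and a recast of the latest direct searches remain to be done.

\appendix

\section{Expansion around the inert limit}

We use the parameters of eq.~\eqref{eq:family} and start with $m_{12}^2=0$. Put $p=\phi_1^\dagger\phi_1$, $s=\phi_2^\dagger\phi_2-v^2/2$ and $z=\phi_1^\dagger\phi_2$. Since $\lambda_5<0$ and $\lambda_4+\lambda_5\le0$,
\begin{equation}
\lambda_4|z|^2+\lambda_5\,\re z^2\ge(\lambda_4+\lambda_5)|z|^2\ge(\lambda_4+\lambda_5)\,p\,(s+v^2/2)\,.
\end{equation}
If $V_0$ is the value of the potential at $p=s=0$, this implies
\begin{equation}
V-V_0\ge m_2^2\,p+\tfrac12\lambda_1p^2+\tfrac12\lambda_2s^2+\frac{\Lambda}{v^2}\,p\,s\,.
\end{equation}
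The quadratic form on the right is positive definite, because $\lambda_1\lambda_2>\Lambda^2/v^4$. Thus $V$ grows quartically in all directions, and $p=s=0$ is its only global minimum up to gauge transformations. Write the neutral components of $\phi_2$ and $\phi_1$ as $(v+h+iG^0)/\sqrt2$ and $(H+iA)/\sqrt2$. The fields $h$, $H$, $A$ and $H^\pm$ have the positive masses $m_1$, $m_2$, $m_3$ and $m_\pm$.

Now switch on a small $m_{12}^2$. The quartic growth keeps the global minimum close to the inert one. By the implicit function theorem there is exactly one gauge orbit of stationary points nearby, and it depends analytically on $a$ and $b$. The same theorem applied to the neutral fields alone shows that this vacuum is neutral. Under $\phi_1\to-\phi_1$ the parameters $a$ and $b$ change sign. Each mass and coupling is therefore even or odd in $(a,b)$, and the terms neglected below are smaller by two powers of these parameters.

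At $G^0=0$, the terms of first and second order in $H$ and $A$ are
\begin{equation}
\tfrac12m_{11}^2(H^2+A^2)+\frac{(v+h)^2}{4v^2}\big[\Lambda H^2+(\Lambda+2\Delta)A^2\big]-(v+h)\big(a\,m_2^2H+b\,m_3^2A\big)\,.
\end{equation}
They give $\langle H\rangle=av$ and $\langle A\rangle=bv$, so that $t^2=a^2+b^2$. The off-diagonal mass terms at this minimum are
\begin{equation}
M^2_{hH}=a\,(\Lambda-m_2^2)\,,\qquad M^2_{hA}=b\,(\Lambda+2\Delta-m_3^2)\,.
\end{equation}
The $H$--$A$ entry is of second order and can be neglected because $\Delta\ne0$. The Goldstone mode is generated by a common phase rotation of both doublets and points along $G^0-bH+aA$. The massive states are orthogonal to it. First-order perturbation theory then gives
\begin{align}
H_2&=H+\xi_2\,h+b\,G^0\,,&\xi_2&=a\,\frac{\Lambda-m_2^2}{m_2^2-m_1^2}\,,\\
H_3&=A+\xi_3\,h-a\,G^0\,,&\xi_3&=b\,\frac{\Lambda+2\Delta-m_3^2}{m_3^2-m_1^2}\,.
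\end{align}
The tau lepton couples to $h+i\gamma_5G^0$, so $c=\xi_2+ib$. The gauge couplings are the overlaps with the vacuum direction $h+aH+bA$, so $\kappa_2=\xi_2+a$ and $\kappa_3=\xi_3+b$. These are the expressions in eq.~\eqref{eq:couplings}.

\section{Sharpness of the bound on the bosonic width}

For $\tan\beta\to\infty$, eq.~\eqref{eq:couplings} gives
\begin{equation}
k_2=\cos\theta\,\frac{\Lambda-m_1^2}{\Lambda-m_2^2}\,,\qquad
k_3=\sin\theta\,\frac{\Lambda+2\Delta-m_1^2}{m_3^2-m_1^2}\,.
\end{equation}
These values satisfy eq.~\eqref{eq:sumrule} with $\eta=n_1=\kappa_1=1$ for every $\Lambda$, which is an independent check of the sum rule.

Let $m_1+m_Z<m_2<m_3$, $m_\pm=m_3$ and $\Lambda=m_1^2-\zeta\Delta$, with $0\le\zeta\le2$. Then $k_3=(2-\zeta)\,\delta\sin\theta$ and $k_2=\zeta\,\delta\cos\theta\,[1+\mathcal O(\delta)]$. The choice
\begin{equation}
\zeta=\frac{2F_Z\sin^2\theta}{F_V\cos^2\theta+F_Z\sin^2\theta}
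\end{equation}
gives
\begin{equation}
X=\frac{\delta^2\sin^22\theta}{\cos^2\theta/F_Z+\sin^2\theta/F_V}\,\big[1+\mathcal O(\delta)\big]\,.
\end{equation}
The ratio of the two sides of eq.~\eqref{eq:Xbound} therefore tends to one as $\delta\to0$, for every $\theta$ with $\sin2\theta\neq0$. These points have stable vacua by Appendix~A, and their quartic couplings can all be taken smaller than one.

The bound is also close to optimal at finite splitting. For the masses and the mixing angle of ref.~\cite{AFHS}, the choice $\zeta=0$ gives $X=4\delta^2F_Z\sin^2\theta=0.137$~GeV, to be compared with the lower bound of $0.091$~GeV.

\end{document}
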